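# Interior monomials and mirror symmetry for nef toric complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Reichelt and Sevenheck which describes the twisted and the ambient quantum $\mathcal D$-module of a nef complete intersection in a toric manifold by Landau-Ginzburg models. The intersection cohomology module of the non-affine model is identified with the span of the interior monomials in a twisted de Rham cohomology. A hypergeometric series attached to each monomial then yields all three mirror isomorphisms.

## 1 Introduction

This paper gives a direct proof of the main result of [RS17], Theorem 6.13 of loc. cit. The original argument translates both sides of the mirror correspondence into GKZ-systems and compares their presentations. We instead map the twisted de Rham cohomology straight to cohomology-valued functions.

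As in [RS17], the enumerative input is Givental's theorem, which defines the mirror map. Apart from it and the general properties of the twisted quantum connection, we use only textbook toric geometry [CLS11], the basic formalism of $\mathcal D$-modules [HTT08] and the localization formula [AB84]. No result of [RS17] is used.

### 1.1 Landau-Ginzburg models

Let $X_\Sigma$ be a smooth projective toric variety of dimension $n$, with primitive ray generators $a_1,\dots,a_m$ and toric divisors $D_1,\dots,D_m$. We use the same symbol for a divisor and its class. Put $H=H^*(X_\Sigma,\mathbb C)$ and $N=\dim H$. Let $L_j=\sum_i\kappa_{ji}D_i$, for $j=1,\dots,c$, be nef divisors such that $\rho=-K_{X_\Sigma}-\sum_jL_j$ is nef. Write $\mathcal E=\bigoplus_j\mathcal O(L_j)$ and $c_{top}=L_1\cdots L_c$.

Set $s=n+c$, $t=m+c$, $r=m-n$ and $D_{m+j}=-L_j$. Let $B$ be the $s\times t$-matrix with columns
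$$b_i=(a_i,\kappa_{1i},\dots,\kappa_{ci})\quad(i\le m),\qquad b_{m+j}=\text{the }(n+j)\text{-th unit vector}.$$
As in [RS17, Section 6], fix a basis $p_1,\dots,p_r$ of $H^2(X_\Sigma,\mathbb Z)$ consisting of nef classes, such that $\rho=\sum\rho_ap_a$ with $\rho_a\ge0$. Fix also an integer matrix $M=(m_{ai})$ with $p_a=\sum_{i=1}^tm_{ai}D_i$. On the Kähler moduli space $\mathcal{KM}=(\mathbb C^*)^r$ put
$$\lambda_i=\prod_aq_a^{m_{ai}}\quad(1\le i\le m),\qquad \lambda_i=-\prod_aq_a^{m_{ai}}\quad(i>m).$$

With $S=(\mathbb C^*)^s$, the *affine Landau-Ginzburg model* is
$$\pi=(F,q):S\times\mathcal{KM}\to\mathbb C_{\lambda_0}\times\mathcal{KM},\qquad F=-\sum_{i=1}^t\lambda_iy^{b_i}.$$
Embed $S$ into $\mathbb C^t\subset\mathbb P^t$ by $g(y)=(y^{b_1},\dots,y^{b_t})$. Let $X^{aff}\subset\mathbb C^t$ and $X\subset\mathbb P^t$ be its closures, and put $D=X^{aff}\setminus S$. Consider
$$\mathcal Z=\Big\{\lambda_0x_0+\sum_{i=1}^t\lambda_i(q)x_i=0\Big\}\subset\mathbb P^t\times\mathbb C_{\lambda_0}\times\mathcal{KM}$$
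with its projection $\alpha$ to $\mathbb C_{\lambda_0}\times\mathcal{KM}$. The *non-affine Landau-Ginzburg model* is the restriction of $\alpha$ to $\mathcal Z_X=\mathcal Z\cap\{x\in X\}$. We write $\mathcal M^{IC}(\mathcal Z_X)$ for the intersection cohomology $\mathcal D_{\mathcal Z}$-module of $\mathcal Z_X$. Finally, put
$$G_0=H^{s}\big(\Omega^\bullet_{X^{aff}\times\mathcal{KM}/\mathcal{KM}}(\log D)[z],\ zd-dF\wedge\big).$$

In [RS17] these objects are restricted to the set $\mathcal{KM}^\circ$ of *good* parameters. A point $q$ is good if, for each face $\Gamma$ of $\operatorname{Conv}(0,b_1,\dots,b_t)$ with $0\notin\Gamma$, the function $\sum_{b_i\in\Gamma}\lambda_iy^{b_i}$ has no critical point on $S$.

### 1.2 The mirror statement

The twisted quantum $\mathcal D$-module $\mathrm{QDM}(X_\Sigma,\mathcal E)$ is the trivial bundle with fibre $H$ and connection
$$\nabla_{\partial_{t_0}}=\partial_{t_0}+\tfrac1z,\qquad\nabla_{q_a\partial_{q_a}}=q_a\partial_{q_a}+\tfrac1z\,p_a\bullet,\qquad\nabla_{z\partial_z}=z\partial_z-\tfrac1z(t_0+\rho\,\bullet)+\mu .$$
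Here $\bullet$ is the Euler-twisted small quantum product, and $\mu$ acts by $k$ on $H^{2k}$. The reduced (or ambient) module $\overline{\mathrm{QDM}}(X_\Sigma,\mathcal E)$ is the quotient by $\ker(c_{top}\cup)$.

Let $\Delta\subset\mathbb C^r$ be a small ball around $0$ and $\Delta^*=\Delta\cap\mathcal{KM}$. We denote by $\mathcal Q$ and $\overline{\mathcal Q}$ the pull-backs of the two quantum $\mathcal D$-modules to $\mathbb C_z\times\Delta^*$ under the mirror map, which is recalled in Section 4.

The localized Fourier-Laplace transformation $\mathrm{FL}^{loc}$ is the exact functor which inverts $\partial_{\lambda_0}$ and sets $z=\partial_{\lambda_0}^{-1}$, $z^2\partial_z=\lambda_0$. Let $\mathcal R$ be the ring generated over $\mathcal O$ by $z^2\partial_z$ and the operators $\delta_a=zq_a\partial_{q_a}$. We write $(-)'$ for the dual bundle with connection, $\sigma$ for $z\mapsto-z$, and $\pi_\dagger=\mathbb D\pi_+\mathbb D$.

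**Theorem 1.1** ([RS17, Theorem 6.13]). *If $\Delta$ is small enough, then $\Delta^*\subset\mathcal{KM}^\circ$, and on $\mathbb C_z\times\Delta^*$ there are isomorphisms*

1. $\mathrm{FL}^{loc}(\mathcal H^0\pi_\dagger\mathcal O_{S\times\mathcal{KM}})\cong\mathcal Q[z^{-1}]$ *of $\mathcal D$-modules,*
2. $\mathrm{FL}^{loc}(\mathcal H^0\alpha_+\mathcal M^{IC}(\mathcal Z_X))\cong\overline{\mathcal Q}[z^{-1}]$ *of $\mathcal D$-modules,*
3. $\sigma^*z^n\cdot G_0'\cong\mathcal Q$ *of $\mathcal R$-modules.*

In [RS17] the $L_j$ are assumed to be ample. The proof below needs only that they are nef.

**Remark 1.2.** The grading operator displayed in [RS17, Section 4.1] is $\mu-\frac{n-c}2$. The theorem has to be read without this constant, in agreement with the presentation in [RS17, Theorem 6.9], whose generator has weight zero. For the quintic, the constant would produce monodromy $-1$ around $z=0$ on the right-hand sides only. To keep it, one tensors the left-hand sides with the rank one connection $d-\frac{n-c}2\frac{dz}z$.

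### 1.3 Outline and earlier work

The proof has three steps.

* The module in part 2 is spanned by the monomials in the interior of the cone $\mathbb R_{\ge0}B$ (Section 2).
* Near $q=0$, the module $G_0$ has $N$ generators, by Nakayama's lemma (Section 3).
* Hypergeometric series define a pairing of $G_0$ with $\mathcal Q$ which has no pole along $z=0$ and is the Poincaré pairing at $q=0$ (Sections 4 and 5).

Freeness, rank and duality of $G_0$ then follow simultaneously (Section 6).

The proof in [RS17] relies on the comparison of GKZ-systems with direct images [SW09, Rei14], the decomposition theorem, a filtered version of Walther's duality theorem [Wal07], and the presentations of both quantum $\mathcal D$-modules by Mann and Mignon [MM17]. Mochizuki [Moc15] treats the Landau-Ginzburg side through toric resolutions and twistor $\mathcal D$-modules. Part 3 can also be approached by combining the mirror theorem for non-compact toric varieties [CCIT20] with quantum Serre duality [CG07, IMM16]. We need none of these results.

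Several of our tools are adapted from earlier work.

* The series $I_v$ go back to Stienstra [Sti98], who also related a principal ideal of $H$ to the complete intersection in the Calabi-Yau case. See also [Iri11, BH15, CCIT20].
* A duality for such series was conjectured in [BH15] and proved in [BH24] by an explicit formula. Our Proposition 5.1 uses Givental's localization on spaces of polynomial maps [Giv98] instead.
* Lemma 2.2 applies Deligne's pole order argument [Del70, II.3.13] directly on the singular variety. Compare [Moc15, Fu26] for its first part and [RS17, Theorem 2.16] for its second.
* Proposition 2.3 is an elementary case of the comparison between Radon and Fourier transformations [DE03]. The torus action used there, and Lemma 2.1, have counterparts in [RS17].
* The degeneration to the Stanley-Reisner ring in Section 3 is familiar from [Iri09, RS15, MM17]. We need only the easy upper bound that it provides.

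## 2 Intersection cohomology and interior monomials

In this section we express the direct images of both Landau-Ginzburg models in terms of $G_0$. All $\mathcal D$-modules are algebraic, and on affine varieties we identify them with their global sections.

### 2.1 Preliminaries

The letter $\ell$ always denotes a linear form on $\mathbb Z^s$. We have $\sum_i\ell(b_i)D_i=0$ in $H$. The lattice $\mathbb L=\ker(B:\mathbb Z^t\to\mathbb Z^s)$ is identified with $H_2(X_\Sigma,\mathbb Z)$ by $d_i=D_i\cdot d$. Then $Md=(p_a\cdot d)_a$, so that $\binom BM\in GL_t(\mathbb Z)$. For $d\in\mathbb L$ we have
$$\sum_id_i=\rho\cdot d,\qquad\lambda^d=(-1)^{\sum_jL_j\cdot d}q^d,\qquad\text{where }q^d=\prod_aq_a^{p_a\cdot d}.$$

We say that $K\subset\{1,\dots,m\}$ *spans a cone* if the $a_i$ with $i\in K$ generate a cone of $\Sigma$. Otherwise $\prod_{i\in K}D_i=0$. We call $l\in\mathbb R^t$ *admissible* if $\{i\le m:l_i<0\}$ spans a cone.

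Every $v\in\mathbb R^s$ is uniquely of the form $B\psi(v)$, where the first $m$ entries of $\psi(v)\in\mathbb R^t$ are non-negative and their support spans a cone. The map $\psi$ is continuous. It is integral on $\mathbb Z^s$ because $\Sigma$ is smooth.

**Lemma 2.1.**

1. *If $d\in\mathbb L_{\mathbb R}$ is admissible, then $p_a\cdot d$, $L_j\cdot d$ and $\rho\cdot d$ are non-negative.*
2. *The cone $C=\mathbb R_{\ge0}B$ equals $\{\psi\ge0\}$. Hence $\mathbb NB=C\cap\mathbb Z^s$, and $u=b_{m+1}+\dots+b_t$ is an interior point of $C$.*

*Proof.* Given a cone of $\Sigma$, any nef class is a non-negative combination of the $D_i$, $i\le m$, with $a_i$ outside that cone. This follows from the convexity of its support function, and it proves 1.

If $v=Bl$ with $l\ge0$, then $d=l-\psi(v)$ is admissible. So $\psi_{m+j}(v)=l_{m+j}+L_j\cdot d\ge0$, which gives $C=\{\psi\ge0\}$. The point $u$ is interior because $\psi_{m+j}(u)=1$ for all $j$. ∎

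The logarithmic forms on $X^{aff}$ have the exterior products of the $dy_k/y_k$ as a basis. Omitting the volume form from the notation, $G_0$ is therefore the $\mathbb C[z,q^{\pm}]$-module with generators $y^v$, $v\in\mathbb NB$, and relations
$$z\,\ell(v)\,y^v+\sum_i\ell(b_i)\lambda_i\,y^{v+b_i}=0.\tag{1}$$
Its $\mathcal R$-module structure is given by
$$\delta_a\,y^v=\sum_im_{ai}\lambda_i\,y^{v+b_i},\qquad z^2\partial_z\,y^v=-\sum_i\lambda_i\,y^{v+b_i}.\tag{2}$$
Since $\binom BM$ is invertible, these equations imply
$$\lambda_i\,y^{v+b_i}\in\mathbb C\,z\,y^v+\sum_a\mathbb C\,\delta_ay^v.\tag{3}$$
Let $G_0^\circ\subset G_0$ be the $\mathbb C[z,q^\pm]$-span of the $y^v$ with $v\in u+\mathbb NB$. By (2) and (3), it is the $\mathcal R$-submodule generated by $y^u$.

### 2.2 The affine toric variety

Write $\partial_i=\partial_{x_i}$ and consider the commuting $\mathbb C[\partial]$-linear operators
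$$\Theta_\ell(y^v)=\ell(v)\,y^v-\sum_i\ell(b_i)\,\partial_i\,y^{v+b_i}$$
on $\mathbb C[\mathbb Z^s][\partial]$. For a set $\Gamma\subset\mathbb Z^s$ stable under addition of the $b_i$, let $E(\Gamma)$ be the top cohomology of their Koszul complex on $\mathbb C[\Gamma][\partial]$. Computing the direct image through the graph of $g$ gives
$$g_+\mathcal O_S=E(\mathbb Z^s)=:E,\qquad x_i\cdot y^v=y^{v+b_i}.$$

**Lemma 2.2.** *The map $E(\mathbb NB)\to E$ is an isomorphism. The image $E^\circ$ of $E(u+\mathbb NB)$ in $E$ is $\mathcal M^{IC}(X^{aff})$.*

*Proof.* Let $\ell_\nu\ge0$ be integral inequalities defining the facets of $C$. For a tuple $k=(k_\nu)$ of integers put $\Gamma_k=\{v\in\mathbb Z^s:\ell_\nu(v)\ge k_\nu\text{ for all }\nu\}$. Suppose that $k'$ is obtained from $k$ by raising one entry $k_\nu$ by one. Then $\Theta_{\ell_\nu}$ acts on $\mathbb C[\Gamma_k][\partial]/\mathbb C[\Gamma_{k'}][\partial]$ as the scalar $k_\nu$. If $k_\nu\ne0$, the Koszul complex of this quotient is acyclic, and so $E(\Gamma_{k'})\cong E(\Gamma_k)$.

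Starting from $\Gamma_0=\mathbb NB$ and letting all $k_\nu$ tend to $-\infty$, we obtain the first claim.

For $j\ge1$ we have $ju+\mathbb NB=\Gamma_k$ with $k_\nu=j\ell_\nu(u)>0$. Hence all the modules $E(ju+\mathbb NB)$ have the same image in $E$, that is,
$$E^\circ=\mathcal D\cdot(x_{m+1}\cdots x_t)^j\,y^0\qquad\text{for every }j\ge1 .$$
This module is non-zero, since $y^0$ generates $E$ and the $x_i$ act bijectively on $E$.

Now $\mathcal M^{IC}(X^{aff})$ is a simple submodule of $E$, and the quotient is supported on $D$. The function $x_{m+1}\cdots x_t$ vanishes on $D$ because $u$ is interior. Taking $j$ large gives $E^\circ\subset\mathcal M^{IC}(X^{aff})$, and simplicity gives equality. ∎

### 2.3 Fourier-Laplace transformation

**Proposition 2.3.** *We have*
$$\mathrm{FL}^{loc}(\mathcal H^0\pi_+\mathcal O_{S\times\mathcal{KM}})\cong G_0[z^{-1}],\qquad\mathrm{FL}^{loc}(\mathcal H^0\alpha_+\mathcal M^{IC}(\mathcal Z_X))\cong G_0^\circ[z^{-1}].$$

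*Proof.* *The affine part.* Let $\jmath$ be the inclusion of the open set $\{x_0\ne0\}\cong\mathbb C^t\times\mathcal{KM}$ into $\mathcal Z$. Then $\varphi=\alpha\circ\jmath$ is the map $(x,q)\mapsto(-\sum\lambda_ix_i,q)$. For a $\mathcal D_{\mathbb C^t}$-module $\mathcal N$ put
$$T(\mathcal N)=\mathrm{FL}^{loc}\mathcal H^0\varphi_+(\mathcal N\boxtimes\mathcal O_{\mathcal{KM}}).$$
This is the top cohomology of the relative de Rham complex of $\mathcal N[z^\pm,q^\pm]$ with differential $d+z^{-1}\sum\lambda_i\,dx_i$. In other words,
$$T(\mathcal N)=\mathbb C[z^\pm,q^\pm]\otimes_{\mathbb C[\partial]}\mathcal N,\qquad\partial_i\mapsto-\lambda_i/z,$$
where $\delta_a$ and $z^2\partial_z$ act on $1\otimes\mathcal N$ as $\sum m_{ai}\lambda_ix_i$ and $-\sum\lambda_ix_i$. Comparing with (1) and (2), Lemma 2.2 gives $T(E)=G_0[z^{-1}]$. As $\pi=\varphi\circ(g\times\mathrm{id})$, this is the first isomorphism.

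The image of $T(E^\circ)\to T(E)$ is $G_0^\circ[z^{-1}]$, and we claim that this map is injective. The modules $E^\circ\subset E$ are $\mathbb Z^s$-graded by $\deg y^v=v$ and $\deg\partial_i=-b_i$. The graded homomorphism
$$\mathbb C[\partial]\to\mathbb C[z^\pm,q^\pm][y^\pm],\qquad\partial_i\mapsto-\lambda_iy^{-b_i}/z,$$
is flat, since $\binom BM\in GL_t(\mathbb Z)$ identifies its target with $\mathbb C[z^\pm,\partial^\pm]$. The functor $T$ is this base change followed by setting $y=1$. On graded modules the latter operation amounts to taking the part of degree zero, so it is exact. Thus $T(E^\circ)=G_0^\circ[z^{-1}]$.

*The part at infinity.* Write $\mathcal M=\mathcal M^{IC}(\mathcal Z_X)$, and let $\mathrm{pr}:\mathcal Z\to\mathbb P^t$ be the projection. Inverse images are derived and unshifted. The torus $S$ acts on $\mathbb P^t$ through $g$ and preserves $X$. The map
$$(y,x,\lambda_0,q)\mapsto\big(y\cdot x,\ \lambda_0,\ (y^{-b_i}\lambda_i(q))_i\big)$$
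is an open embedding of $S\times\mathcal Z$ into the universal hyperplane in $\mathbb P^t\times\mathbb C^{t+1}$, which is a vector bundle over $\mathbb P^t$. So its first component is smooth, and it pulls $\mathcal M^{IC}(X)$ back to $\mathcal M^{IC}(S\times\mathcal Z_X)=\mathcal O_S\boxtimes\mathcal M$. Restricting to $y=1$, we find $\mathcal M\cong\mathrm{pr}^+\mathcal M^{IC}(X)$.

The divisor $\imath:\{x_0=0\}\hookrightarrow\mathcal Z$ is the product of $\mathbb C_{\lambda_0}$ with a smooth variety, and $\mathrm{pr}\circ\imath$ does not depend on $\lambda_0$. Hence $\imath^+\mathcal M$ has the form $\mathcal O_{\mathbb C_{\lambda_0}}\boxtimes(-)$, and so does $\alpha_+\imath_+\imath^+\mathcal M$. The operator $\partial_{\lambda_0}$ is locally nilpotent on the cohomology of this complex, which is therefore killed by $\mathrm{FL}^{loc}$. The triangle
$$\imath_+\imath^+\mathcal M[-1]\to\mathcal M\to\jmath_+\jmath^+\mathcal M\xrightarrow{+1}$$
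of [HTT08, Proposition 1.7.1] now gives $\mathrm{FL}^{loc}\mathcal H^0\alpha_+\mathcal M\cong\mathrm{FL}^{loc}\mathcal H^0\varphi_+\jmath^+\mathcal M$. Since $\jmath^+\mathcal M=E^\circ\boxtimes\mathcal O_{\mathcal{KM}}$ by Lemma 2.2, the right-hand side is $T(E^\circ)$. ∎

## 3 The lattice near the large radius limit

We next bound the number of generators of $G_0$.

**Proposition 3.1.** *There is $h\in\mathbb C[q]$ with $h(0)\ne0$ such that $G_0[h^{-1}]$ is generated by $N$ elements over $\mathbb C[z,q^\pm,h^{-1}]$. Every $q\in\mathcal{KM}$ with $h(q)\ne0$ is good.*

*Proof.* Put $w_i=\lambda_iy^{b_i}$. Let $k\in\mathbb N^t$ be the indicator vector of a set $K\subset\{1,\dots,m\}$ which does not span a cone, and let $k'=\psi(Bk)\in\mathbb N^t$. Then $d=k-k'$ is a non-zero admissible element of $\mathbb L$, and
$$w^k=\lambda^d\,w^{k'}.\tag{4}$$
By Lemma 2.1, $\lambda^d$ is a polynomial in $q$ vanishing at $0$, and $\sum k'_i\le|K|$. Let $R_K$ be the part of degree $|K|$ of $W^k-\lambda^dW^{k'}$, where $W_1,\dots,W_t$ are variables. Consider the algebra
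$$A=\mathbb C[q][W]\Big/\Big(R_K,\ \sum_i\ell(b_i)W_i\Big)_{K,\ell},$$
graded by the degree in $W$.

Its fibre at $q=0$ is the Stanley-Reisner presentation of $H$. Choose $N$ monomials which form a basis of this fibre. By Nakayama's lemma, they generate $A_0,\dots,A_{n+1}$ after inverting some $h$ with $h(0)\neq0$. In particular $A_{n+1}[h^{-1}]=0$. All higher degrees then vanish too, so the $N$ monomials generate $A[h^{-1}]$.

Filter $G_0$ by the $\mathbb C[z,q^\pm]$-spans of the monomials in $w$ of bounded degree. By (1) and (4), the associated graded module is a quotient of $A\otimes_{\mathbb C[q]}\mathbb C[z,q^\pm]$. This proves the first claim.

Suppose that $q$ is not good, and let $y$ be a critical point belonging to a face $\Gamma$. Choose an integral $\ell$ which attains its maximum $\kappa>0$ on the polytope exactly along $\Gamma$. The vector $\bar w=\lim_{\zeta\to\infty}\zeta^{-\kappa}w(\zeta^\ell y)$ has entries $w_i(y)$ for $b_i\in\Gamma$ and $0$ otherwise. It satisfies $R_K(\bar w)=0$ by (4), and it satisfies the linear equations because $y$ is critical. As $\bar w\neq 0$, the fibre of $A_{n+1}$ at $q$ is non-zero. Hence $h(q)=0$. ∎

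From now on $\Delta\subset\{h\ne0\}$. We write $\mathcal G_0^\circ\subset\mathcal G_0$ for the analytic sheaves on $\mathbb C_z\times\Delta^*$ defined by $G_0^\circ\subset G_0$.

## 4 Hypergeometric series and quantum cohomology

In this section we map both $G_0$ and $\mathcal Q$ to the same elementary connection. Let $\mathcal Q^{cl}$ be the trivial bundle with fibre $H$ on $\mathbb C_z^*\times\Delta^*$, with
$$\nabla_{q_a\partial_{q_a}}=q_a\partial_{q_a}+p_a/z,\qquad\nabla_{z\partial_z}=z\partial_z-\rho/z+\mu,$$
where classes act by cup product.

Homogeneity refers to $\deg z=1$, $\deg q_a=\rho_a$ and $\deg H^{2k}=k$. Since $\rho_a\ge0$, Taylor expansion shows the following.

$(*)$ *A holomorphic function of degree zero on $\mathbb C_z\times\Delta$ does not depend on $z$. If it is non-zero at $q=0$, it is invertible after shrinking $\Delta$.*

### 4.1 The series of a monomial

For $k\in\mathbb Z$ put
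$$\gamma_k(x,z)=\frac{\prod_{\nu\le0}(x+\nu z)}{\prod_{\nu\le k}(x+\nu z)},\qquad\text{so that}\quad\gamma_{k-1}=(x+kz)\,\gamma_k .$$
For $v\in\mathbb NB$ define
$$I_v=\sum_{l\in\mathbb Z^t,\ Bl=-v}\lambda^l\prod_{i=1}^t\gamma_{l_i}(D_i,z).$$
Only admissible $l$ contribute, because $x$ divides $\gamma_k$ for $k<0$. Givental's $I$-function, without its factor $q^{p/z}=\prod_a q_a^{p_a/z}$, is
$$I^{tw}=\sum_{d\in\mathbb L\text{ admissible}}q^d\prod_{i\le m}\gamma_{d_i}(D_i,z)\prod_{j=1}^c\prod_{\nu=1}^{L_j\cdot d}(L_j+\nu z).$$
The signs in the definition of the $\lambda_i$ allow us to rewrite it as
$$I^{tw}=\sum_{d\in\mathbb L\text{ admissible}}\lambda^d\prod_{i\le m}\gamma_{d_i}(D_i,z)\prod_{i>m}\frac{\gamma_{d_i-1}(x,z)}{x}\bigg|_{x=D_i}.\tag{5}$$
Comparing terms, we get
$$\lambda_{m+1}\cdots\lambda_t\,I_u=(-1)^c\,c_{top}\,I^{tw}.\tag{6}$$

**Lemma 4.1.** *For small $\Delta$, the series $I_0$ and $I^{tw}$ are holomorphic on $\mathbb C_z^*\times\Delta$, have degree zero, and equal $1$ at $q=0$. The assignment $y^v\mapsto I_v$ defines a horizontal morphism $I:\mathcal G_0\to\mathcal Q^{cl}$ over $\mathbb C_z^*\times\Delta^*$.*

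*Proof.* By Lemma 2.1, $I_0$ and $I^{tw}$ are power series in $q$. They visibly have degree zero and constant term $1$. Let $d_+$ and $d_-$ be the sums of the positive and of the negative parts of the $d_i$, so that $d_+-d_-=\rho\cdot d\ge0$. In both series, the coefficient of $q^d$ at $z=1$ has norm at most
$$C_1^{\,d_+}\,\frac{\prod_{d_i<0}|d_i|!}{\prod_{d_i>0}d_i!}\ \le\ (tC_1)^{d_+}\frac{d_-!}{d_+!}\ \le\ \frac{(tC_1)^{d_+}}{(\rho\cdot d)!}$$
for some constant $C_1$. For general $z$ this coefficient is multiplied by $z^{-\rho\cdot d-\mu}$. Since $|z|^{-k}/k!\le e^{1/|z|}$, we get locally uniform convergence on $\mathbb C^*_z\times\Delta$.

The recursion for $\gamma_k$ gives
$$\lambda_iI_{v+b_i}=\sum_{Bl=-v}(D_i+l_iz)\,\lambda^l\prod_k\gamma_{l_k}(D_k,z).$$
We sum this identity over $i$ with three sets of weights.

* With weights $\ell(b_i)$, the factor becomes $-z\ell(v)$. This is relation (1).
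* With weights $m_{ai}$, it becomes $p_a+z(Ml)_a$. This is the action of $\delta_a$ on the $l$-th term.
* With weights $-1$, it becomes $-\rho-z\sum l_i$. This is the action of $z^2\partial_z$, because $\prod_k\gamma_{l_k}(D_k,z)$ has degree $-\sum l_k$.

So the $I_v$ satisfy (1) and (2). They then satisfy (3) as well, and inherit convergence on $\mathbb C_z^*\times\Delta^*$ from $I_0$. ∎

### 4.2 Givental's theorem

We recall the two facts that we need from Gromov-Witten theory.

First, the twisted product converges near $q=0$ [Iri07], and the connection has a fundamental solution
$$L^{tw}=e^{-t_0/z}\,\widetilde L(q,z)\,q^{-p/z},$$
see [MM17, Section 2.1] and [Iri11, Section 2]. Here $\widetilde L$ is holomorphic and invertible for $z\ne0$ and $q$ near $0$, and $\widetilde L(0,z)=\mathrm{id}$. For $\beta\in H$, the section $L^{tw}\beta$ is flat in the directions $t_0$ and $q$, and $\nabla_{z\partial_z}L^{tw}\beta=L^{tw}(\mu-\rho/z)\beta$. Moreover $\int c_{top}\,L^{tw}(-z)\beta_1\,L^{tw}(z)\beta_2=\int c_{top}\,\beta_1\beta_2$, so $L^{tw}$ preserves $\ker(c_{top}\cup)$.

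Second, expand
$$I^{tw}=f(q)\Big(1+z^{-1}\big(f_0(q)+\sum_af_a(q)p_a\big)+O(z^{-2})\Big).$$
The *mirror map* is $\mathrm{Mir}(q)=(f_0,\,q_1e^{f_1},\dots,q_re^{f_r})$. It is homogeneous if we set $\deg t_0=1$. Givental's theorem (the non-equivariant limit of [Giv98, Theorem 0.2], see also [CG07]) states that
$$q^{p/z}I^{tw}=f(q)\,L^{tw}(\mathrm{Mir}(q),z)^{-1}\,1 .$$

Put $J=q^{-p/z}L^{tw}(\mathrm{Mir}(q),z)^{-1}$, which is single-valued, and let $\mathbf f$ be the section $f\cdot1$ of $\mathcal Q$. The two facts say that
$$J:\mathcal Q|_{z\neq0}\xrightarrow{\ \sim\ }\mathcal Q^{cl}\ \text{ is horizontal, preserves }\ker(c_{top}\cup),\text{ and }J(\mathbf f)=I^{tw}.\tag{7}$$

Choose monomials $\phi_1,\dots,\phi_N$ in $r$ variables, of degrees $n_1,\dots,n_N$, such that the $\phi_k(p)$ form a basis of $H$.

**Lemma 4.2.** *For small $\Delta$, the sections $\beta_k=\phi_k(\delta)\,\mathbf f$ form a basis of $\mathcal Q$.*

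*Proof.* The section $\beta_k$ is holomorphic on $\mathbb C_z\times\Delta$, has degree $n_k$, and equals $\phi_k(p)$ at $q=0$. Apply $(*)$ to the determinant of the $\beta_k$ with respect to the basis $\phi_k(p)$. ∎

## 5 Polynomiality and duality

The following statement takes the place of the duality theory of GKZ-systems.

**Proposition 5.1.** *For every $v\in\mathbb NB$, the function $\int_{X_\Sigma}I_v(q,-z)\,I^{tw}(q,z)$ extends holomorphically to $\mathbb C_z\times\Delta^*$.*

*Proof.* The function is a series in the monomials $\lambda^e$ with $Be=-v$. The coefficient of $\lambda^e$ collects the products of the $d$-th term of (5) with the $(e-d)$-th term of $I_v(q,-z)$. It suffices to show that this coefficient is a polynomial in $z$.

We use the identity of rational functions
$$\gamma_k(x,z)\,\gamma_{j-k}(x,-z)=\frac x\xi\,\gamma_j(\xi,-z),\qquad\xi=x+kz.\tag{8}$$
It is immediate for $j=k$, and both sides are multiplied by $\xi-jz$ when $j$ is lowered by one.

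By (8), the $i$-th factor of our product is divisible by $D_i$ whenever $i\le m$ and $e_i<0$. So we may assume that $e$ is admissible. Then $e+\psi(v)$ is an admissible element of $\mathbb L$, and Lemma 2.1 gives
$$e_i\le-\psi_i(v)\le0\qquad\text{for }i>m.$$
For $i>m$, the $i$-th factor is therefore the *polynomial* $\gamma_{e_i}(\xi_i,-z)$, evaluated at $\xi_i=D_i+d_iz$. Put
$$\Xi(\xi,z)=\prod_{i\le m}\ \prod_{e_i<\nu<0}(\xi_i-\nu z)\ \prod_{i>m}\ \prod_{e_i<\nu\le0}(\xi_i-\nu z),$$
and let $K_d$ be the set of $i\le m$ for which $0\le d_i\le e_i$ fails. By (8), the coefficient of $\lambda^e$ is
$$\sum_{d}\int_{X_\Sigma}\frac{\Xi(\xi,z)\,\prod_{i\in K_d}D_i}{\prod_{i\le m}\ \prod_{0\le\nu\le e_i,\ \nu\ne d_i}(\xi_i-\nu z)}\Bigg|_{\xi_i=D_i+d_iz}.\tag{9}$$
We may let $d$ run over the elements of $\mathbb L$ for which $K_d$ spans a cone. All of these are admissible, and the other terms vanish.

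We now recognize (9) as an equivariant integral. Consider the tuples $(\eta_1,\dots,\eta_m)$ of polynomials in a variable $\zeta$ such that $\deg\eta_i\le e_i$ and $\{i:\eta_i=0\}$ spans a cone. Here $\eta_i=0$ if $e_i<0$. Let $Y_e$ be the quotient of this set by the torus $\mathbb L\otimes\mathbb C^*$, acting on $\eta_i$ by the character $D_i$. This is the GIT presentation of $X_\Sigma$ with only the multiplicities of the characters changed. So the action is free, and $Y_e$ is smooth and projective.

Let $\mathbb C^*$ act on $Y_e$ by rescaling $\zeta$. A point is fixed if and only if there is a cocharacter $d\in\mathbb L$, necessarily unique, with $\eta_i\in\mathbb C\,\zeta^{d_i}$ for all $i$. The fixed component belonging to $d$ is thus $\bigcap_{i\in K_d}D_i\subset X_\Sigma$.

The characters $D_1,\dots,D_t$ define classes $\xi_i\in H^2_{\mathbb C^*}(Y_e)$. For the appropriate generator $z$ of $H^2_{\mathbb C^*}(\mathrm{pt})$, they restrict to $D_i+d_iz$ on this component. Its normal directions are the coefficients of $\zeta^\nu$ in $\eta_i$ for $\nu\ne d_i$, and they have Chern classes $\xi_i-\nu z$. By the localization formula [AB84], the sum (9) equals
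$$\int_{Y_e}\Xi(\xi,z)\ \in\ H^*_{\mathbb C^*}(\mathrm{pt})=\mathbb C[z].\qquad∎$$

**Example.** For $X_\Sigma=\mathbb P^1$, $\mathcal E=\mathcal O(1)$ and $v=0$, the function has degree $-1$, so it vanishes. With $x=q/z$, this is the classical identity
$$\sum_{d\ge1}\Big(1+\frac12+\dots+\frac1d\Big)\frac{x^d}{d!}=-e^x\sum_{d\ge1}\frac{(-x)^d}{d\cdot d!}.$$

## 6 Mirror correspondences

We can now compare the two sides. For $z\ne0$ define a pairing between $\sigma^*\mathcal G_0$ and $\mathcal Q$ by
$$P(\omega,\beta)=\int_{X_\Sigma}I(\omega)(q,-z)\cup J(\beta)(q,z).$$
The maps $I$ and $J$ are horizontal, cup product is self-adjoint, and the adjoint of $\mu$ is $n-\mu$. Hence $z^nP$ is flat. In particular,
$$P(\omega,\delta_a\beta)=zq_a\partial_{q_a}P(\omega,\beta)+P(\delta_a\omega,\beta).\tag{10}$$

**Theorem 6.1.** *For small $\Delta$, the following holds on $\mathbb C_z\times\Delta^*$.*

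1. *The module $\mathcal G_0$ is free of rank $N$, and $P$ extends to a perfect pairing $\sigma^*\mathcal G_0\otimes\mathcal Q\to\mathcal O$.*
2. *There is an isomorphism of $\mathcal R$-modules $\overline{\mathcal Q}\cong z^{-c}\mathcal G_0^\circ$.*

*Proof.* 1. By (7) and Proposition 5.1, $P(\omega,\mathbf f)$ is holomorphic along $z=0$ for every $\omega\in G_0$. By (10), so is $P(\omega,\beta_k)$. Thus $P$ extends, by Lemma 4.2.

Put $\omega_k=\phi_k(\delta)\,y^0$. Then
$$P(\omega_k,\beta_l)=\int_{X_\Sigma}\big(\phi_k(\delta)I_0\big)(q,-z)\cup\big(\phi_l(\delta)I^{tw}\big)(q,z).$$
This function is holomorphic on $\mathbb C_z^*\times\Delta$ and contains no negative powers of $z$, so it is holomorphic on $\mathbb C_z\times\Delta$. It has degree $n_k+n_l-n$, and its value at $q=0$ is $\int\phi_k(p)\phi_l(p)$. By Poincaré duality, the determinant of the matrix $(P(\omega_k,\beta_l))$ has degree $2\sum n_k-nN=0$ and is non-zero at $q=0$. By $(*)$ it is invertible for small $\Delta$.

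So $P$ maps $\sigma^*\mathcal G_0$ onto the free module $\mathcal Q'$ of rank $N$. By Proposition 3.1 there is a surjection $\mathcal O^N\to\sigma^*\mathcal G_0$. The composite is a surjection between free modules of rank $N$, hence bijective. Both maps are therefore isomorphisms.

2. Regard $I$ and $J$ as morphisms to the direct image of $\mathcal Q^{cl}$ on $\mathbb C_z\times\Delta^*$. By part 1, $I$ is injective on $\mathcal G_0[z^{-1}]$. Multiplication by $(-z)^{-c}c_{top}$ has degree zero, so it is a horizontal endomorphism of $\mathcal Q^{cl}$. By (7), the morphism $(-z)^{-c}c_{top}J$ on $\mathcal Q$ is $\mathcal R$-linear with kernel $\mathcal O\otimes\ker(c_{top}\cup)$. Its image is thus isomorphic to $\overline{\mathcal Q}$.

By Lemma 4.2 and (6), this image is generated over $\mathcal R$ by
$$(-z)^{-c}c_{top}\,I^{tw}=I\big(z^{-c}\lambda_{m+1}\cdots\lambda_t\,y^u\big).$$
Since $y^u$ generates $\mathcal G_0^\circ$, the image is $I(z^{-c}\mathcal G_0^\circ)\cong z^{-c}\mathcal G_0^\circ$. ∎

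*Proof of Theorem 1.1.* The inclusion $\Delta^*\subset\mathcal{KM}^\circ$ follows from Proposition 3.1.

Since $z^nP$ is flat and $P$ is perfect, $\beta\mapsto z^nP(-,\beta)$ is an isomorphism of $\mathcal R$-modules $\mathcal Q\to\sigma^*z^n\mathcal G_0'$. This is part 3.

Part 2 follows from Proposition 2.3 by inverting $z$ in Theorem 6.1(2).

For part 1, note that $\mathcal H^0\pi_\dagger\mathcal O=\mathbb D\,\mathcal H^0\pi_+\mathcal O$. The Fourier-Laplace transformation comes from an isomorphism of Weyl algebras which commutes with transposition up to the sign of the variable. So it commutes with $\mathbb D$ up to $\sigma^*$. By Propositions 2.3 and 3.1, the module $\mathrm{FL}^{loc}\mathcal H^0\pi_+\mathcal O=G_0[z^{-1}]$ is $\mathcal O$-coherent on $\{zh\ne0\}$. Its holonomic dual there is the dual vector bundle with the dual connection. Consequently, on $\mathbb C_z\times\Delta^*$,
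$$\mathrm{FL}^{loc}(\mathcal H^0\pi_\dagger\mathcal O_{S\times\mathcal{KM}})\cong\sigma^*\mathcal G_0'[z^{-1}]\cong\mathcal Q[z^{-1}],$$
where the last isomorphism is part 3. ∎

## References

[AB84] M. F. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology **23** (1984), 1–28.

[BH15] L. Borisov and R. P. Horja, *Applications of homological mirror symmetry to hypergeometric systems: duality conjectures*, Adv. Math. **271** (2015), arXiv:1308.2238.

[BH24] L. Borisov and Z. Han, *On hypergeometric duality conjecture*, Adv. Math. **442** (2024), arXiv:2301.01374.

[CCIT20] T. Coates, A. Corti, H. Iritani, and H.-H. Tseng, *Hodge-theoretic mirror symmetry for toric stacks*, J. Differential Geom. **114** (2020), arXiv:1606.07254.

[CG07] T. Coates and A. Givental, *Quantum Riemann-Roch, Lefschetz and Serre*, Ann. of Math. (2) **165** (2007), 15–53.

[CLS11] D. Cox, J. Little, and H. Schenck, *Toric varieties*, Graduate Studies in Mathematics, vol. 124, AMS, 2011.

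[DE03] A. D'Agnolo and M. Eastwood, *Radon and Fourier transforms for $\mathcal D$-modules*, Adv. Math. **180** (2003), 452–485.

[Del70] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Mathematics, vol. 163, Springer, 1970.

[Fu26] L. Fu, *The stable GKZ hypergeometric $\mathcal D$-module*, preprint arXiv:2602.16941, 2026.

[Giv98] A. Givental, *A mirror theorem for toric complete intersections*, Topological field theory, primitive forms and related topics, Progr. Math., vol. 160, Birkhäuser, 1998, 141–175.

[HTT08] R. Hotta, K. Takeuchi, and T. Tanisaki, *$\mathcal D$-modules, perverse sheaves, and representation theory*, Progr. Math., vol. 236, Birkhäuser, 2008.

[IMM16] H. Iritani, E. Mann, and T. Mignon, *Quantum Serre theorem as a duality between quantum $D$-modules*, Int. Math. Res. Not. (2016), 2828–2888.

[Iri07] H. Iritani, *Convergence of quantum cohomology by quantum Lefschetz*, J. Reine Angew. Math. **610** (2007), 29–69.

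[Iri09] H. Iritani, *An integral structure in quantum cohomology and mirror symmetry for toric orbifolds*, Adv. Math. **222** (2009), 1016–1079.

[Iri11] H. Iritani, *Quantum cohomology and periods*, Ann. Inst. Fourier **61** (2011), arXiv:1101.4512.

[MM17] E. Mann and T. Mignon, *Quantum $\mathcal D$-modules for toric nef complete intersections*, Internat. J. Math. **28** (2017), arXiv:1112.1552.

[Moc15] T. Mochizuki, *Twistor property of GKZ-hypergeometric systems*, preprint arXiv:1501.04146, 2015.

[Rei14] T. Reichelt, *Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules*, Compos. Math. **150** (2014), 911–941.

[RS15] T. Reichelt and C. Sevenheck, *Logarithmic Frobenius manifolds, hypergeometric systems and quantum $\mathcal D$-modules*, J. Algebraic Geom. **24** (2015), 201–281.

[RS17] T. Reichelt and C. Sevenheck, *Non-affine Landau-Ginzburg models and intersection cohomology*, Ann. Sci. Éc. Norm. Supér. (4) **50** (2017), 665–753, arXiv:1210.6527. Numbering refers to the version of June 22, 2016.

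[Sti98] J. Stienstra, *Resonant hypergeometric systems and mirror symmetry*, Integrable systems and algebraic geometry, World Scientific, 1998, arXiv:alg-geom/9711002.

[SW09] M. Schulze and U. Walther, *Hypergeometric $\mathcal D$-modules and twisted Gauß-Manin systems*, J. Algebra **322** (2009), 3392–3409.

[Wal07] U. Walther, *Duality and monodromy reducibility of $A$-hypergeometric systems*, Math. Ann. **338** (2007), 55–74.
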